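\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\def\LL{{\cal L}}

\begin{document}

\begin{center}
{\LARGE The number of theta-functions needed to represent\\[2mm]
a function on a compact Riemann surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

{\bf Abstract.}
A meromorphic function of degree $n$ on a curve of genus $g\ge2$ is classically written as a quotient of two products of $n$ theta-functions; see {\it Mumford} \cite[Ch.~II, \S3]{Mum} or {\it Eynard} \cite{Eyn}. We know of no smaller count in the literature that covers all functions. {\it Korotkin} \cite[Lemma 6]{Kor} gives a shorter formula for functions with $g+1$ poles, under a non-speciality assumption.

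We study the least possible number $N(f)$ of factors, with no assumption on the position of the zeros and poles. If their orders are at most $t$, then on every curve
\[ \max\{2,\lceil n/g\rceil\}\ \le\ N(f)\ \le\ \max\{\lceil n/g\rceil,t\}+1, \]
and both bounds are attained. The lower bound is the exact value when the zeros and poles are simple. It is also the exact value when $t<\lceil n/g\rceil$ and there are at least $2g-1$ distinct zeros and at least $2g-1$ distinct poles. On a general curve every function satisfies $N(f)\le\lceil (n-1)/(g-1)\rceil+1$, which is within one of the worst case. We also find, for every function, the least number of terms in its expansion in logarithmic derivatives of the theta-function.

The main tool is a theorem on splitting a divisor into divisors that do not move. For simple points it follows from the partition theorem of {\it Horn} \cite{Horn}, {\it Rado} \cite{Rado} and {\it Edmonds} \cite{Edm}. Multiple points need a different argument.

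\medskip
Notations: $\LL$ is a compact Riemann surface of genus $g\ge 2$. The multiplicity of a point $P$ in a divisor $D$ is $D(P)$. The zero divisor counts as effective, and a finite set is identified with the sum of its points. The space of functions with poles bounded by $D$ is $L(D)$, of dimension $l(D)$. The space of holomorphic differentials vanishing on $D$ is $\Omega(D)$, of dimension $i(D)$. The sign $\Box$ closes a proof.

\section{Rigid divisors}

\subsection{Definition and simplest properties}

We use two classical facts about an effective divisor $D$ \cite[Ch.~III]{FK}. They are the Riemann--Roch theorem
\[ l(D)=\deg D-g+1+i(D), \]
and the Clifford theorem: if $i(D)>0$, then $l(D)-1\le\frac12\deg D$.

\begin{definition}
An effective divisor $E$ is called rigid if $l(E)=1$. A point $P$ is blocked by a rigid divisor $E$ if $E+P$ is not rigid.
\end{definition}

A rigid divisor has $i(E)=g-\deg E$, so its degree is at most $g$. The rigid divisors of degree $g$ are the non-special ones. Every effective divisor contained in a rigid divisor is rigid.

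If $P$ is blocked by $E$, then $L(E+P)$ is spanned by $1$ and a function with a pole of order $E(P)+1$ at $P$. All non-constant functions in this space have the same polar divisor.

\begin{lemma}\label{cl}
Let $S$ be a finite set of points blocked by a rigid divisor $E$. Then $\Omega(E+S)=\Omega(E)$ and
\[ \deg E\ge\min\{g,|S|\}. \]
In particular, a rigid divisor of degree less than $g$ blocks at most $g-1$ points.
\end{lemma}

{\it Proof.} For $P\in S$ take a non-constant $f_P\in L(E+P)$. Among the functions $1$ and $f_Q$, $Q\in S$, only $f_P$ has a pole of order $E(P)+1$ at $P$. So these functions are independent, and $l(E+S)=1+|S|$.

The Riemann--Roch theorem now gives $i(E+S)=g-\deg E=i(E)$, which is the first claim. If $\deg E<g$, the Clifford theorem applies to $E+S$ and gives $2|S|\le\deg E+|S|$. $\Box$

\begin{definition}
For an effective divisor $D$, let $\mu(D)$ be the least number of rigid divisors whose sum is $D$.
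\end{definition}

If $D'\le D$, then $\mu(D')\le\mu(D)$, since points may be deleted from the summands. Also
\begin{equation}\label{triv}
\lceil \deg D/g\rceil\le\mu(D)\le\deg D .
\end{equation}
For points in general position the lower bound is attained by any grouping into sets of $g$ points. Our concern is with arbitrary position.

A first result comes from the Rado--Horn theorem \cite{Horn,Rado}: a finite family of vectors can be split into $m$ independent subfamilies iff every subfamily $Y$ satisfies $|Y|\le m\dim{\rm span}\,Y$. For an earlier use of such partitions in questions on linear systems, see \cite{NT}.

\begin{statement}\label{rh}
Let $D$ be effective of degree $n$, with multiplicities at most $t$. If $mg\ge n$ and $m\ge 2t$, then $\mu(D)\le m$.
\end{statement}

{\it Proof.} Evaluation at $P$ in a local parameter is a vector in $\Omega(0)^*$. Take this vector $D(P)$ times for every $P$. An independent subfamily corresponds to a rigid divisor without multiple points.

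Let a subfamily $Y$ have rank $\rho$ and involve the set of points $S$. If $\rho=g$, then $|Y|\le n\le m\rho$. If $\rho<g$, then $i(S)=g-\rho>0$ and $l(S)-1=|S|-\rho$. The Clifford theorem gives $|S|\le2\rho$, so $|Y|\le 2t\rho\le m\rho$. $\Box$

\medskip
This argument uses only summands without multiple points. For such summands the factor $2$ is unavoidable: on a hyperelliptic curve with involution $\sigma$, the divisor $t(P+\sigma P)$ needs $2t$ of them. We remove this factor in Section 2.

\subsection{Rigid divisors on a general curve}

On a general curve Lemma \ref{cl} can be strengthened. The following deformation argument is of a standard kind (compare \cite[Ch.~XXI]{ACG}).

\begin{lemma}\label{gen}
All curves outside a proper closed subvariety of the moduli space ${\cal M}_g$ have the following property. If $f$ is a non-constant meromorphic function and $\omega\ne0$ is a holomorphic differential, then the quadratic differential $\omega\,df$ has a pole.
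\end{lemma}

{\it Proof.} If $\omega\,df$ is holomorphic, then $\deg f\le 2g-3$. So the triples $(\LL,f,\omega)$ violating the property form finitely many algebraic families. After subdividing, we may assume that each family has a smooth irreducible base and that the orders of the poles of $f$ are constant in it.

Suppose that the curves of one family are dense in ${\cal M}_g$. By generic smoothness, its Kodaira--Spencer map is onto $H^1(\LL,T_\LL)$ at some member $(\LL,f,\omega)$.

Take any deformation of this member within the family, with parameter $\varepsilon$. Cover the total space near $\LL$ by charts $(z_\alpha,\varepsilon)$. At a pole of order $a$ choose the chart so that $f=z_\alpha^{-a}$, and let all other charts avoid the poles. Let $v_\alpha=\partial/\partial\varepsilon$ in the chart $\alpha$. The functions $h_\alpha=v_\alpha(f)$ are then holomorphic.

The Kodaira--Spencer class is represented by $v_\alpha-v_\beta$. Its product with $\omega\,df$ is the cocycle $\omega h_\alpha-\omega h_\beta$, which is a coboundary. Hence the non-zero holomorphic quadratic differential $\omega\,df$ annihilates all of $H^1(\LL,T_\LL)$. This contradicts Serre duality. $\Box$

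\medskip
From now on, {\it general curve} means a curve with the property of Lemma \ref{gen}.

\begin{lemma}\label{cg}
Let $\LL$ be general and let $E$ be a rigid divisor supported on a finite set $R$. Let $X$ be a proper subset of $R$, and suppose that $E$ blocks all points of $R\setminus X$. Then
\[ \deg E\ge g-1-|X|. \]
\end{lemma}

{\it Proof.} Put $S=R\setminus X$, fix $P\in S$, and take a non-constant $f\in L(E+P)$. The polar divisor of $df$ is at most $E+P+R$. So $\Omega(E+P+R)=0$, because the curve is general.

This space is cut out of $\Omega(E+S)$ by $|X|+1$ linear conditions. By Lemma \ref{cl}, $\Omega(E+S)$ has dimension $g-\deg E$. Therefore $g-\deg E\le|X|+1$. $\Box$

\section{Decomposition of divisors}

\subsection{Chains of exchanges}

Suppose that $D$ is not a sum of $m$ rigid divisors, but that for some point $P_0$ of $D$
\begin{equation}\label{dec}
D-P_0=D_1+\dots+D_m,\qquad D_j\ \mbox{rigid}.
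\end{equation}
We try to make room for $P_0$ by moving points between the summands, as in the algorithm of Edmonds \cite{Edm}. The difficulty is that rigid divisors with multiple points lack the exchange property of a matroid. The function that prevents an insertion may survive the removal of one copy of its pole.

We therefore record how many copies can be removed before the function disappears, and compare these numbers lexicographically. Lexicographic arguments of this type go back to Haxell \cite{Hax}.

\begin{definition}
A chain for the decomposition (\ref{dec}) is a sequence of distinct points $P_0,\dots,P_k$, $k\ge0$, together with an index $a(u)<u$ and a label $j(u)\in\{1,\dots,m\}$ for each $u=1,\dots,k$. We put $j(0)=0$ and require, for each $u\ge1$:

1. $j(u)\ne j(a(u))$, and $P_{a(u)}$ is blocked by $D_{j(u)}$.

2. $P_u$ is a pole of a non-constant function $\varphi_u\in L(D_{j(u)}+P_{a(u)})$.

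The gap $\gamma_u$ is $D_{j(u)}(P_u)$ minus the order of this pole. A pair $(u,h)$ with $0\le u\le k$, $1\le h\le m$ and $h\ne j(u)$ is called open if $P_u$ is not blocked by $D_h$.
\end{definition}

Since $P_u\ne P_{a(u)}$, the point $P_u$ belongs to $D_{j(u)}$ and $\gamma_u\ge0$.

\begin{lemma}\label{move}
Suppose that a chain has an open pair. Then there are an index $v$ with $1\le v\le k$ and a decomposition of the form (\ref{dec}) for which $P_0,\dots,P_v$, with the same indices and labels, is a chain with gaps
\[ \gamma_1,\ \dots,\ \gamma_{v-1},\ \gamma_v-1 . \]
\end{lemma}

{\it Proof.} Let $(u,h)$ be open. We use induction on $u$, for all decompositions and chains at once. The case $u=0$ cannot occur, since replacing $D_h$ by $D_h+P_0$ would write $D$ as a sum of $m$ rigid divisors.

Let $u\ge1$ and put $j=j(u)$. Define
\[ D'_h=D_h+P_u,\qquad D'_j=D_j-P_u, \]
and keep the other summands. This is again a decomposition of the form (\ref{dec}).

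Call an index $v$ with $1\le v\le u$ {\it broken} if $\varphi_v\notin L(D'_{j(v)}+P_{a(v)})$. This can happen only when $j(v)=j$. An unbroken index still satisfies conditions 1 and 2, with the same function $\varphi_v$. Only the multiplicities of $P_u$ have changed. So the gap of an unbroken index $v$ is the same as before if $v<u$, and is smaller by one if $v=u$. If no index is broken, the lemma holds with $v=u$.

Otherwise let $v$ be the first broken index. Then $P_0,\dots,P_{v-1}$ is a chain for the new decomposition, with unchanged gaps. The space $L(D'_j+P_{a(v)})$ lies in the span of $1$ and $\varphi_v$ and does not contain $\varphi_v$. So it consists of constants, and $P_{a(v)}$ is not blocked by $D'_j$.

Since $j=j(v)\ne j(a(v))$, the pair $(a(v),j)$ is open for the shorter chain. As $a(v)<u$, the induction hypothesis applies to this chain and gives the claim. $\Box$

\medskip
We can now describe what prevents a decomposition.

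\begin{lemma}\label{str}
Let $\mu(D)>m\ge1$, and let $\kappa$ be a positive integer or $\infty$. Then there exist a point $P_0$ and rigid divisors $D_1,\dots,D_m$ with $P_0+\sum D_j\le D$, a set $R\ni P_0$ of points of $D$, and a partition of $R\setminus\{P_0\}$ into possibly empty sets $X_1,\dots,X_m$, with the following properties. Here $E_j$ is the part of $D_j$ supported on $R$.

1. $X_j\le E_j$ and $|X_j|\le\kappa$.

2. All points of $R\setminus X_j$ are blocked by $D_j$.

3. If $|X_j|<\kappa$, then all points of $R\setminus X_j$ are blocked by $E_j$.
\end{lemma}

{\it Proof.} Replace $D$ by a divisor $D'\le D$ of least degree with $\mu(D')>m$, and let $P_0$ be one of its points. Then decompositions (\ref{dec}) exist.

Consider all such decompositions, and all their chains that use each label at most $\kappa$ times. There are finitely many, and the one-point chain is among them. Choose one for which the sequence
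\[ (\gamma_1,\dots,\gamma_k,\infty,\infty,\dots) \]
is lexicographically least. Put $R=\{P_0,\dots,P_k\}$ and $X_j=\{P_u: j(u)=j\}$. Property 1 is clear.

By Lemma \ref{move} the chain has no open pair, since otherwise the sequence could be decreased. This is property 2.

Now let $|X_j|<\kappa$ and $P\in R\setminus X_j$, and take a non-constant $\varphi\in L(D_j+P)$. A pole of $\varphi$ outside $R$ could be appended to the chain with label $j$. This would replace the first $\infty$ by a finite number, which is impossible. Hence all poles of $\varphi$ lie in $R$, and $\varphi\in L(E_j+P)$. $\Box$

\medskip
Let $D$ have degree $n$ and multiplicities at most $t$. In the situation of Lemma \ref{str} we write
\[ r=|R|,\qquad x_j=|X_j|,\qquad e_j=\deg E_j . \]
Then
\begin{equation}\label{sum}
\sum_j x_j=r-1,\qquad x_j\le e_j,\qquad
1+\sum_j e_j\le\sum_{P\in R}D(P)\le\min\{n,tr\}.
\end{equation}
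Property 3 and Lemma \ref{cl} give
\begin{equation}\label{ej}
e_j\ge\min\{g,\,r-x_j\}\qquad\mbox{whenever } x_j<\kappa .
\end{equation}

\subsection{Decomposition theorem}

\begin{theorem}\label{part}
Let $D$ be an effective divisor of degree $n$, with $s$ distinct points and multiplicities at most $t$. Let $mg\ge n$ and $m\ge t+1$. Then $D$ is a sum of at most $m$ rigid divisors in each of the following cases:

(a) $s\le g$ or $s\ge 2g-1$;

(b) $n\le(m-1)g+1$;

(c) $m\ge t+\min\{t,\ g,\ 2+2\sqrt{t+1}\}$.
\end{theorem}

{\it Proof.} Suppose that $\mu(D)>m$. We show that (a), (b) and (c) all fail.

{\bf 1.} Apply Lemma \ref{str} with $\kappa=\infty$. If $r\le g$, then (\ref{sum}) and (\ref{ej}) give
\[ tr\ \ge\ 1+\sum_j(r-x_j)=(m-1)r+2\ >\ tr . \]
Hence $r>g$, and in particular $s>g$.

Let $G$ be the set of those $j$ for which $e_j<g$. It is not empty, because $\sum e_j<n\le mg$. Put
\[ \Delta=\sum_{j\in G}(g-e_j)=mg-\sum_j e_j . \]
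For $j\in G$, inequality (\ref{ej}) reads $g-e_j\le x_j-(r-g)$. Therefore
\begin{equation}\label{Del}
\Delta\le (r-1)-|G|(r-g)\le g-1 .
\end{equation}
By (\ref{sum}), $n\ge 1+mg-\Delta\ge(m-1)g+2$. So (b) fails.

The part of $D$ outside $R$ has degree at most $n-1-\sum e_j\le\Delta-1$. Thus
\[ s\le r+\Delta-1 . \]
If $|G|\ge2$, then (\ref{Del}) gives $\Delta\le 2g-1-r$, and so $s\le2g-2$.

If $G=\{j\}$, then $r\le x_j+e_j\le 2e_j$ and $\Delta=g-e_j$. So again $s\le g-1+e_j\le 2g-2$. In both cases $g<s\le 2g-2$, and (a) fails.

{\bf 2.} Now apply Lemma \ref{str} with a finite $\kappa$. Some $D_h$ has degree less than $g$, since $\sum\deg D_j<mg$. It blocks the $r-x_h$ points of $R\setminus X_h$. By Lemma \ref{cl},
\[ r\le g-1+x_h\le g+\kappa-1 . \]
Let $m'$ be the number of labels with $x_j<\kappa$. Since $\sum x_j=r-1$, we have
\[ m-m'\le (g+\kappa-2)/\kappa . \]
Put $\rho=\min\{g,r\}$. For each of these $m'$ labels, (\ref{ej}) gives $e_j\ge\rho-x_j$. By (\ref{sum}),
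\[ tr\ge 1+m'\rho-(r-1). \]
Hence $m'<(t+1)r/\rho\le(t+1)(g+\kappa-1)/g$, and
\[ m<(t+1)\Bigl(1+\frac{\kappa-1}{g}\Bigr)+\frac{g+\kappa-2}{\kappa}. \]
The choice $\kappa=1$ gives $m<t+g$. The choice $\kappa=\lceil g/\sqrt{t+1}\,\rceil$ gives $m<t+2+2\sqrt{t+1}$. Finally, $m<2t$ by Statement \ref{rh}. So (c) fails. $\Box$

\medskip
Case (b) yields a bound with no side conditions.

\begin{corollary}\label{viz}
Every effective divisor of degree $n$ with multiplicities at most $t$ satisfies
\[ \mu(D)\le\max\{\lceil n/g\rceil,\,t\}+1 . \]
\end{corollary}

\subsection{The case of a general curve}

On a general curve the multiplicities disappear from the bound.

\begin{theorem}\label{partg}
On a general curve every effective divisor of degree $n\ge1$ satisfies
\[ \mu(D)\le\Bigl\lceil\frac{n-1}{g-1}\Bigr\rceil+1 . \]
\end{theorem}

{\it Proof.} Suppose that $\mu(D)>m\ge1$, and apply Lemma \ref{str} with $\kappa=\infty$. Put $\delta_j=g-1-e_j$ and $b=\max\{0,\,r-g+1\}$.

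The set $R\setminus X_j$ contains $P_0$, so Lemma \ref{cg} gives $\delta_j\le x_j$. If $\delta_j>0$, then (\ref{ej}) also gives $\delta_j\le x_j-(r-g+1)$. Thus every positive $\delta_j$ is at most $x_j-b$.

If some $\delta_j$ is positive, it follows that
\[ \sum_j\delta_j\le r-1-b\le g-2 . \]
If none is positive, then $\sum\delta_j\le0\le g-2$. In either case (\ref{sum}) gives
\[ n\ \ge\ 1+m(g-1)-(g-2)=(m-1)(g-1)+2 . \]
This is impossible for $m=\lceil (n-1)/(g-1)\rceil+1$. $\Box$

\section{Meromorphic functions in terms of theta-functions}

\subsection{Products of theta-functions}

We follow the notation of \cite{Kor}. Thus $B$ is the period matrix, $\Theta(z)=\Theta(z|B)$, $U$ is the Abel map, and $K$ is the vector of Riemann constants. For $M,M'\in{\bf Z}^g$,
\begin{equation}\label{per}
\Theta(z+M'+BM)=e^{-\pi i\langle BM,M\rangle-2\pi i\langle M,z\rangle}\,\Theta(z).
\end{equation}

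We need Riemann's theorem in the following form \cite[Lemmas 3, 4 and Theorems 10, 11]{Kor}. If $\Theta(U(P)-d)$ is not identically zero on $\LL$, then its divisor of zeros is rigid of degree $g$. Conversely, every rigid divisor $D$ of degree $g$ is the divisor of zeros of $\Theta(U(P)-U(D)-K)$.

\begin{definition}
For a non-constant meromorphic function $f$, let $N(f)$ be the least $m$ for which
\begin{equation}\label{prod}
f(P)=c\prod_{j=1}^m\frac{\Theta(U(P)-d_j)}{\Theta(U(P)-d'_j)},
\end{equation}
where $c\in{\bf C}$, $d_j,d'_j\in{\bf C}^g$, and no factor vanishes identically.
\end{definition}

The classical formula puts one zero or pole of $f$ in each factor and shows that $N(f)\le\deg f$. The idea of prescribing all $g$ zeros of one factor is Riemann's. It is used in \cite[Lemma 6]{Kor}, where the remaining pole is supplied by the exponential of an integral of the third kind.

\begin{lemma}\label{len}
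Let $Z$ and $\Pi$ be the divisors of zeros and poles of $f$. Then
\[ N(f)=\max\{\mu(Z),\mu(\Pi)\}. \]
\end{lemma}

{\it Proof.} If (\ref{prod}) holds, then each of $Z$ and $\Pi$ is contained in a sum of $m$ rigid divisors. So $m\ge\mu(Z)$ and $m\ge\mu(\Pi)$.

Conversely, let $Z=\sum_{j=1}^mD_j$ and $\Pi=\sum_{j=1}^mD'_j$ with rigid summands, some of which may be zero. The two sums have equal degree. If this degree is less than $mg$, some $D_j$ and some $D'_h$ have degree less than $g$. By Lemma \ref{cl} there is a point blocked by neither; add it to both.

Repeating this step, we obtain rigid divisors $D_j$, $D'_j$, all of degree $g$, with
\[ \sum D_j-\sum D'_j=Z-\Pi . \]
Put $d_j=U(D_j)+K$ and $d'_j=U(D'_j)+K$. By the Abel theorem, $\sum d_j-\sum d'_j$ is a period. Subtract this period from $d_1$. Then (\ref{per}) shows that the product in (\ref{prod}) is single-valued. It has divisor $Z-\Pi$, so it is a constant multiple of $f$. $\Box$

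\medskip
The first part of the proof counts only zeros. So the number of factors cannot be lowered by allowing characteristics or exponentials of holomorphic integrals.

We can now state the main result.

\begin{theorem}\label{main}
Let $f$ be a meromorphic function of degree $n\ge1$ whose zeros and poles have order at most $t$. Put $\nu=\lceil n/g\rceil$.

1. On every curve, $\max\{2,\nu\}\le N(f)\le\max\{\nu,t\}+1$.

2. If $t=1$, then $N(f)=\max\{2,\nu\}$.

3. If $\nu\ge t+1$, and neither the number of distinct zeros nor the number of distinct poles lies in the interval $[g+1,\,2g-2]$, then $N(f)=\nu$.

4. If $\nu\ge t+\min\{t,\ g,\ 2+2\sqrt{t+1}\}$, then $N(f)=\nu$.

5. On a general curve, $N(f)\le\lceil (n-1)/(g-1)\rceil+1$, whatever the value of $t$.
\end{theorem}

{\it Proof.} We apply Lemma \ref{len}. The divisor $\Pi$ is not rigid, since $f\in L(\Pi)$. Together with (\ref{triv}) this gives the lower bound. The upper bound in item 1 is Corollary \ref{viz}. Item 2 follows from Statement \ref{rh} with $m=\max\{2,\nu\}$. Items 3 and 4 follow from cases (a) and (c) of Theorem \ref{part} with $m=\nu$. Item 5 is Theorem \ref{partg}. $\Box$

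\medskip
For example, every function of degree at most $2g$ with simple zeros and poles is a quotient of two products of two theta-functions. This holds however special the curve and the points are.

One range is not settled exactly. Suppose that $\nu\ge t+1$ but neither item 3 nor item 4 applies. Then item 1 shows that $N(f)$ is $\nu$ or $\nu+1$, and we do not know whether the second value occurs.

\subsection{Sharpness of the bounds}

Hyperelliptic curves show that the upper bound in item 1 cannot be improved. Let $\sigma$ be the hyperelliptic involution. A rigid divisor cannot contain $P+\sigma P$. In particular, it contains each branch point at most once. So a function with a pole of order $t$ at a branch point has $N(f)\ge t$.

The additional unit is also needed.

\begin{statement}
On every hyperelliptic curve and for every odd $t\ge3$, there is a function with $\nu=t$, with zeros and poles of order at most $t$, and with $N(f)=t+1$.
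\end{statement}

{\it Proof.} Take distinct branch points $W_1,\dots,W_{g-2}$ and a point $P\ne\sigma P$. Put
\[ \Pi=t\,(P+\sigma P+W_1+\dots+W_{g-2}). \]
Its degree is $tg\ge2g$, so $\Pi$ is the polar divisor of some function $f$. After adding a suitable constant, $f$ has simple zeros.

Suppose that $\Pi$ is a sum of $t$ rigid divisors. Each of them then has degree $g$ and contains every $W_j$ exactly once. Its remaining part must be $2P$ or $2\sigma P$. This forces $t$ to be even. Hence $N(f)\ge t+1$, and equality follows from Theorem \ref{main}. $\Box$

\medskip
Next we consider the worst case on a given curve. Let $w$ be the largest integer such that $wP$ is rigid for all $P\in\LL$. Every curve of genus $g\ge2$ has Weierstrass points, so $1\le w\le g-1$. The value $w=1$ occurs exactly for hyperelliptic curves. Let $N_\LL(n)$ be the maximum of $N(f)$ over all functions of degree $n$.

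\begin{corollary}
For every curve and every $n\ge2g$,
\[ \lceil n/w\rceil\le N_\LL(n)\le\lceil n/w\rceil+w-1 . \]
On a general curve, $N_\LL(n)$ equals $\lceil n/(g-1)\rceil$ or $\lceil n/(g-1)\rceil+1$.
\end{corollary}

{\it Proof.} Take $P$ such that $(w+1)P$ is not rigid. Since $n\ge2g$, some function has polar divisor $nP$, and $\mu(nP)\ge n/w$. This proves the lower bound. As $w\le g-1$, the last claim now follows from item 5 of Theorem \ref{main}.

For $w=1$ the upper bound follows from (\ref{triv}). Let $w\ge2$, and let $D$ be effective of degree $n$. Subtract from $D$ divisors of the form $wP$ for as long as possible, say $q$ times. The remainder $D'$ has multiplicities at most $w-1$. If $D'=0$ we are done.

Otherwise put $a=\lceil\deg D'/w\rceil\ge1$. Corollary \ref{viz} gives
\[ \mu(D')\le\max\{a,w-1\}+1\le a+w-1 . \]
It remains to note that $q+a=\lceil n/w\rceil$. $\Box$

\medskip
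Thus, for $n\ge 2g$, the classical count of $n$ factors is optimal in the worst case exactly when the curve is hyperelliptic.

\subsection{Sums of logarithmic derivatives}

On a torus a function can also be expanded in logarithmic derivatives of the theta-function \cite[\S4.2]{Kor}. In genus $g$ such an expansion has the form
\begin{equation}\label{add}
f(P)=c+\sum_{j=1}^m({\cal D}_j\log\Theta)(U(P)-d_j).
\end{equation}
Here each ${\cal D}_j$ is a polynomial in $\partial/\partial z_1,\dots,\partial/\partial z_g$ without constant term, and $\Theta(U(P)-d_j)\not\equiv0$. For this expansion the orders of the poles play no role, and the answer is exact for all functions.

\begin{theorem}
Let $f$ be a non-constant meromorphic function, let $S$ be the set of its poles, and put $s=|S|$. The least possible $m$ in (\ref{add}) is $1$ if $S$ is rigid, and $\max\{2,\lceil s/g\rceil\}$ otherwise.
\end{theorem}

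{\it Proof.} By Statement \ref{rh} and (\ref{triv}), the stated number is $\mu(S)$. The poles of the $j$-th term of (\ref{add}) lie among the zeros of $\Theta(U(P)-d_j)$, which form a rigid divisor. So $m\ge\mu(S)$.

For the converse, split $S$ into $\mu(S)$ rigid sets. By Lemma \ref{cl}, each can be enlarged to a rigid set $\{Q_1,\dots,Q_g\}$ of $g$ distinct points. Fix one such set, and let $Q_a(\tau_a)$ be the point near $Q_a$ with local parameter $\tau_a$. Put
\[ d(\tau)=\sum_{a=1}^gU(Q_a(\tau_a))+K . \]
For small $\tau$ the divisor $\sum Q_a(\tau_a)$ is still rigid. So the zeros of $\Theta(U(P)-d(\tau))$ are exactly the simple zeros $Q_a(\tau_a)$.

If $z$ is the local parameter of $P$ near $Q_a$, this function equals $z-\tau_a$ times a non-vanishing holomorphic function of $(z,\tau)$. Therefore
\[ \frac{\partial^k}{\partial\tau_a^k}\log\Theta(U(P)-d(\tau))\Big|_{\tau=0},\qquad k\ge1, \]
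has principal part $-(k-1)!\,z^{-k}$ at $Q_a$ and has no other poles. By the chain rule it has the form $({\cal D}\log\Theta)(U(P)-d(0))$, with ${\cal D}$ independent of $P$.

Taking linear combinations, a single term of (\ref{add}) can be given any principal parts at $Q_1,\dots,Q_g$. Hence $\mu(S)$ terms reproduce all principal parts of $f$.

By (\ref{per}), each term is unchanged along the $a$-cycles and changes by constants along the $b$-cycles. So the difference between $f$ and their sum is a holomorphic Abelian integral with zero $a$-periods. It is therefore constant. $\Box$

\medskip
The bounds for products also apply to the Baker--Akhiezer functions of soliton theory \cite{bim}. Let $W$ be an Abelian integral of the second kind, and let $\psi$ be single-valued with $\psi e^{-W}$ locally meromorphic on all of $\LL$. The zeros $Z$ and poles $\Pi$ of $\psi e^{-W}$ have equal degree.

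Choose $d_j$ and $d'_j$ as in the proof of Lemma \ref{len}, omitting the use of the Abel theorem. The logarithmic differentials of $\psi e^{-W}$ and of the resulting theta quotient differ by a holomorphic differential. So $\psi$ is a constant times $e^{W+\langle v,U\rangle}$, for some $v\in{\bf C}^g$, times a quotient with $\max\{\mu(Z),\mu(\Pi)\}$ factors above and below. Theorems \ref{part} and \ref{partg} bound this number.

\end{document}
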